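\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exa}[subsection]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\tilde{\mathcal O}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\title{Picard groups of the moduli spaces of semistable sheaves\\ on curves with arbitrary singularities}
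\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be any integral projective curve of arithmetic genus at least $2$. We show that the moduli space $U'_L$ of semistable vector bundles of rank $n$ and determinant $L$ on $Y$ is locally factorial. Its Picard group is $\Z$, apart from one explicit family of cases in which it vanishes. Under mild hypotheses, automatic in geometric genus at least $2$, we also compute the class group of every stratum of torsion-free sheaves, and we show that the normalised compactification of $U'_L$ has Picard group $\Z$, although it need not be locally factorial.
\end{abstract}

\section{Introduction}

Drezet and Narasimhan \cite{DN} showed that the moduli space of semistable vector bundles with fixed determinant on a non-singular complex curve is locally factorial with Picard group $\Z$. Hoffmann \cite{Ho} extended this to all characteristics. Bhosle \cite{B1,B2} proved the corresponding result for the moduli space $U'_L$ of bundles of rank $n$ and determinant $L$ of degree $d$ on an irreducible nodal curve $Y$, assuming for $n\ge3$ that the geometric genus is at least $2$. She also treated the space $U'$ with varying determinant and, in rank $2$, a stratum of non-locally free sheaves. Arusha, Bhosle and Singh \cite[\S2.4]{ABS} later reached nodal curves of any arithmetic genus $g_Y\ge2$. They also obtained, following \cite{B3}, the Picard group of the normalisation $\tilde U_L$ of the closure of $U'_L$ in the moduli space $U$ of torsion-free sheaves. For arbitrary singularities, the closest result we know concerns stacks: Belkale and Fakhruddin \cite[\S7]{BF} compute the Picard groups of stacks of principal bundles.

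The nodal arguments use the fact that a torsion-free module at a node is a sum of copies of $\cO_y$ and $m_y$. There is no such classification in general. Moreover $U$ can have components of larger dimension than $U'$, so the usual count of extensions does not bound the non-stable locus.

In this paper we remove all hypotheses on the singularities. The statement then acquires genuine exceptions, which we determine. Let $X$ be the normalisation of $Y$. Call $(Y,n,d)$ \emph{exceptional} if $X=\PP^1$, $Y$ has a single singular point $y$, the maximal ideal $m_y$ equals the conductor, and $n$ divides $d$. Such a curve is obtained by contracting a subscheme of length $g_Y+1$ of $\PP^1$ to a point. Let $J$ be the generalised Jacobian of degree $d$, and let $\Theta$ be the theta bundle \eqref{theta}.

\begin{thm}\label{T1}
Let $Y$ be an integral projective curve with $g_Y\ge2$ over an algebraically closed field, and let $n\ge2$.
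\begin{enumerate}
\item[(1)] $U'_L$ and $U'$ are locally factorial.
\item[(2)] If $(Y,n,d)$ is not exceptional, then $\Pic U'_L=\Z\Theta\cong\Z$ and $\Pic U'=\Pic J\oplus\Z\Theta$. The stable loci $U'^s_L$ and $U'^s$ have the same Picard groups unless $g_Y=n=2$ and $d$ is even. In that case $\Pic U'^s_L$ is finite.
\item[(3)] If $(Y,n,d)$ is exceptional, all four Picard groups are zero.
\end{enumerate}
\end{thm}

We also determine the dualising sheaf of $U'_L$ (Theorem \ref{T4}).

We next consider the other strata of $U$. The \emph{type} of a torsion-free sheaf is the isomorphism class $M$ of its localisation at the singular set of $Y$. Let $U_{M,L}$ be the stratum of sheaves $E$ of type $M$ for which $\det E=\wedge^nE/\text{torsion}$ is a given sheaf $L$ (see \S\ref{spaces}). Write the completion of $M$ as $\bigoplus_i M_i^{m_i}$, with $m_i>0$ and the $M_i$ indecomposable and pairwise non-isomorphic. Let $r_{ix}$ be the rank of $M_i$ on the branch $x$, where $x$ runs over the points of $X$ above the singular set. Put
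\[
P_M=\Big(\Z\lambda\oplus\Z\rho\oplus\bigoplus_i\Z\epsilon_i\Big)\Big/\Big\langle\rho-\sum_ir_{ix}\epsilon_i\Big\rangle_x .
\]
Call a vector $m'=(m'_i)$ of integers \emph{admissible} if $0\le m'_i\le m_i$, the number $r=\sum_im'_ir_{ix}$ is independent of $x$, and $n$ divides $rd$. With $\chi=d+n(1-g_Y)$, it defines a homomorphism
\[
w_{m'}:P_M\to\Z,\qquad \lambda\mapsto r\chi/n,\quad\rho\mapsto r,\quad\epsilon_i\mapsto m'_i .
\]
The vector $m=(m_i)$ is admissible. Let $\gamma$ be the genus of $X$ plus the number of singular points at which $M$ is free. Let $\nu$ be the number of singular points at which $M$ is free neither over $\cO_y$ nor over its normalisation. If $\nu=0$, the sheaves of type $M$ are just vector bundles on a partial normalisation of $Y$.

\begin{thm}\label{T2}
Assume $\gamma\ge1$ and $\nu\ge1$. If $\gamma=\nu=1$, assume also that $n\nmid d$.
\begin{enumerate}
\item[(1)] $\Pic U^s_{M,L}=\Cl U_{M,L}=\ker w_m$.
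\item[(2)] In characteristic $0$, $\Pic U_{M,L}=\bigcap\ker w_{m'}$, the intersection being over all admissible $m'$.
\end{enumerate}
\end{thm}

For a nodal curve the class group is $\Z^{\nu+1}$. In rank $2$ this corrects parts of Theorems 2 and 3B of \cite{B2}; see Remark \ref{correction}.

Finally we turn to the compactification, with $L$ again a line bundle. For nodal curves its boundary has codimension at least $2$. In general the boundary can contain divisors, and we have to show that no non-zero combination of them is Cartier.

\begin{thm}\label{T3}
Let $Y$ and $n$ be as in Theorem \ref{T1}.
\begin{enumerate}
\item[(1)] If $X=\PP^1$ and $Y$ has only one singular point, assume that $n\mid d$. Then $\Pic\tilde U_L=\Z\Theta\cong\Z$.
\item[(2)] If $n=2$ and the singularities of $Y$ are planar, then for every $d$ the variety $\tilde U_L$ is locally factorial and $\Pic\tilde U_L=\Z\Theta\cong\Z$.
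\end{enumerate}
\end{thm}

Local factoriality can fail for a non-planar triple point (Example \ref{triple}). Theorem \ref{T1} covers every curve, rank and degree. We do not know whether the extra hypothesis in Theorem \ref{T3}(1) is needed, and we do not treat the cases excluded from Theorem \ref{T2}.

We describe sheaves on $Y$ by framed bundles on $X$, a variant of Bhosle's generalised parabolic bundles \cite{B0}. The passage from stacks to moduli spaces follows \cite{DN,Ho}. The main new steps are the local estimates of Section 3 and the torus argument of Section 5.

\medskip\noindent\emph{Notation.}
The ground field $k$ is algebraically closed of any characteristic. In view of \cite{DN,Ho} we think of $Y$ as singular; otherwise all the local data below are empty. Let $\pi:X\to Y$ be the normalisation, and let $g_X$ and $J_X$ be the genus and Jacobian of $X$. Let $A$ be the semilocal ring of $Y$ at its singular points, $\tilde A$ its normalisation, $\fc$ the conductor, and $D\subset X$ the finite subscheme defined by $\fc$. For a singular point $y$, let $\tO_y$ be the normalisation of $\cO_y$ and $\delta_y=\dim\tO_y/\cO_y$. Put $h=\gcd(n,d)=\gcd(n,\chi)$. The character group of an algebraic group $K$ is $X^*(K)$.

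The space $U$ is a good quotient $q:R^{ss}\to U$ of an open subset of a Quot scheme \cite[Ch.~5]{N}. As in \cite{B2}, $U'\subset U$ is the open set of classes $[E]$ with $\gr E$ locally free. Line bundles are written additively. Fix a non-singular point $x_0\in Y$. On the stack of torsion-free sheaves, let $\lambda$ have fibre $\det H^0(E)\otimes\det H^1(E)^{-1}$, and let $\rho_x$ have fibre $\det(E|_x)$ for $x$ non-singular. Put $\rho=\rho_{x_0}$ and
\begin{equation}\label{theta}
\Theta=(\chi/h)\,\rho-(n/h)\,\lambda .
\end{equation}
The \emph{weight} of a line bundle is the exponent with which scalar automorphisms act on its fibres. Thus $\lambda$, $\rho$ and $\Theta$ have weights $\chi$, $n$ and $0$.

\section{Torsion-free sheaves of a fixed type}

\subsection{Framed bundles}\label{framed}
A \emph{lattice} is an $A$-module $M$ with $\fc\tilde A^n\subset M\subset\tilde A^n$. We also regard it as a subspace of $\cO_D^n$. A \emph{framed bundle} is a vector bundle $V$ of rank $n$ on $X$ with an isomorphism $\tau:\cO_D^n\to V|_D$. Let $E(V,\tau,M)\subset\pi_*V$ be the sheaf of sections whose restriction to $D$ lies in $\tau(M)$. Since $\tau$ lifts to a basis of $V$ over $\tilde A$, this sheaf has type $M$. Its Euler characteristic is $\chi(V)-\sum_y a_y$, where $a_y=\dim\tO_y^n/M_y$.

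Every type is represented by a lattice with $\tilde AM=\tilde A^n$. In Sections 2--4 we use only such lattices. Let $G=GL_n(\cO_D)$ and $S=SL_n(\cO_D)$, viewed as algebraic groups over $k$, and let $H\subset G$ be the stabiliser of $M$. It is the unit group of the finite-dimensional algebra $\End(M)/\fc\End(\tilde A^n)$. Hence it is smooth and connected, and $\Pic H=0$.

Let $\cV$ be the stack of rank $n$ bundles on $X$ with $\chi(V)=\chi+\sum a_y$. Let $\cP\to\cV$ be the $G$-torsor of frames, and put $\cB_M=[\cP/H]$. These stacks are smooth and irreducible.

\begin{lem}\label{stratum}
The construction $E(V,\tau,M)$ identifies $\cB_M$ with a locally closed substack of the stack of torsion-free sheaves. Its points are the sheaves of type $M$ and degree $d$.
\end{lem}

\begin{proof}
Call a family $\cE$ \emph{locally constant} if, locally on the base, it is isomorphic to the constant family $M$ near the singular points of $Y$. In that case the quotient $V$ of $\pi^*\cE$ by its $\fc$-power torsion is a vector bundle, and the local isomorphisms reduce the structure group of $V|_D$ to $H$. This inverts the construction in \S\ref{framed}. So $\cB_M$ is the stack of locally constant families.

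As $\cB_M$ is reduced, it remains to prove the following. If $\cE$ is a flat family over a reduced scheme of finite type in which the points of type $M$ are dense, then $\cE$ is locally constant near each such point $z$.

Take $F=\cE_z(-jx_0)$ with $j$ so large that $H^1(\mathcal Hom(F,\cE_z))=0$. The number $\chi(\mathcal Hom(F,\cE_t))$ is the same for all $t$ of type $M$. Hence $\dim\Hom(F,\cE_t)\ge\dim\Hom(F,\cE_z)$ on a dense set, and by semicontinuity equality holds near $z$. Since the base is reduced, these spaces form a vector bundle near $z$. The inclusion $F\to\cE_z$ therefore extends to nearby fibres, and it remains an isomorphism at the singular points.
\end{proof}

\subsection{Fixing the determinant}\label{fixdet}
Let $N\subset\tilde A$ be the image of $\wedge^nM$. Then $\det E(V,\tau,M)=E(\det V,\det\tau,N)$. Fix a sheaf $L$ of this form. Two such sheaves are isomorphic near the singular points, so they differ by a line bundle of degree $0$.

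Let $\cV_L\subset\cV$ be the fibre of the determinant map to $J_X$ over $\pi^*L/\text{torsion}$. Let $G_L\subset G$ be the inverse image under $\det$ of the stabiliser of $N$ in $\cO_D^*$. The frames for which the determinant sheaf is isomorphic to $L$ form a $G_L$-torsor $\cP_L\to\cV_L$. Thus $\cB_{M,L}=[\cP_L/H]$ is a smooth irreducible closed substack of $\cB_M$.

The group $G_L$ is the semidirect product of $S$ with a smooth connected subgroup of $\cO_D^*$. So $\Pic G_L=0$, and $X^*(G_L)$ is generated by the characters $\det_x:g\mapsto\det g(x)$ for $x\in D$. When $M=A^n$ we write $\cB$ and $\cB_L$ for $\cB_M$ and $\cB_{M,L}$.

\begin{prop}\label{picstack}
$\Pic\cB_{M,L}=P_M$, and the weight is given by $w_m$. For vector bundles,
\[
\Pic\cB_L=\Z\lambda\oplus\Z\rho,\qquad\Pic\cB=\Pic J\oplus\Z\lambda\oplus\Z\rho .
\]
\end{prop}

\begin{proof}
We use two known results. First, let $\lambda_X$ be the determinant of cohomology of $V$. In every genus and characteristic,
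\[
\Pic\cV_L=\Z\lambda_X\oplus\Z\rho,\qquad\Pic\cV=\Pic J_X\oplus\Z\lambda_X\oplus\Z\rho
\]
(\cite[Proposition 4.2.3, Theorem 5.3.1]{BH}; see also \cite[Theorem 3.1]{Ho}).

Second, let $K$ be a connected linear algebraic group with $\Pic K=0$, and let $\mathcal T\to\mathcal Z$ be a $K$-torsor over a smooth irreducible base. Every unit on $\mathcal T$ is an eigenvector of $K$, and the sequence
\begin{equation}\label{torsor}
\cO(\mathcal T)^*\to X^*(K)\to\Pic\mathcal Z\to\Pic\mathcal T\to0
\end{equation}
is exact (see \cite[\S\S4.1, 4.2]{Br}). This applies to our stacks. Indeed, outside codimension $2$ they are quotients of smooth varieties, and one uses the same statement for linearisations with respect to $K\times GL_p$ for a suitable $p$.

We claim that
\begin{equation}\label{pushout}
X^*(G_L)\longrightarrow\Pic\cV_L\oplus X^*(H)\longrightarrow\Pic\cB_{M,L}\longrightarrow0
\end{equation}
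is exact. Here $\psi$ is sent to the pair consisting of its associated line bundle and $-\psi|_H$.

Apply \eqref{torsor} to $\cP_L\to\cV_L$ and to $\cP_L\to\cB_{M,L}$. A line bundle on $\cB_{M,L}$ agrees on $\cP_L$ with one from $\cV_L$, and the difference comes from $X^*(H)$. This gives surjectivity. If $(\xi,\eta)$ maps to zero, then $\xi$ is trivial on $\cP_L$, so modulo $X^*(G_L)$ we may assume $\xi=0$. Then $-\eta$ is the $H$-character of a unit on $\cP_L$. The $G_L$-character of that unit maps to $(0,\eta)$. This proves the claim.

By the Krull--Schmidt theorem, $H$ is an extension of $\prod GL_{m_i}$ by a unipotent group. So $X^*(H)$ is free on the determinants $\epsilon_i$ of the factors. The character $\epsilon_i$ has weight $m_i$, and $\det_x|_H=\sum r_{ix}\epsilon_i$. The line bundle on $\cV_L$ associated to $\det_x$ is $\det(V|_x)\cong\rho$. Finally, $\lambda_X-\lambda$ is the character $\det(\tilde A^n/M)$ of $H$, so $\lambda$ may replace $\lambda_X$ as a generator. Hence $\Pic\cB_{M,L}=P_M$. For $M=A^n$ the relations say that every $\epsilon_i$ equals $\rho$.

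The sequence \eqref{pushout} holds equally for $G$, $\cV$ and $\cB$. It also holds in rank one, where it computes the Picard group $\Pic J\oplus\Z\rho$ of the Picard stack of $Y$. For $M=A^n$, the determinant identifies $X^*(G)$ and $X^*(H)$ with their rank one counterparts. Comparing the two sequences gives $\Pic\cB$.
\end{proof}

\section{Codimension of the non-stable locus}

\subsection{Local invariants}
Fix $r,s\ge1$ with $r+s=n$. Let $\mathrm{Gr}_y$ be the variety of rank $r$ direct summands of $(\tO_y/\fc)^n$. It is smooth and homogeneous under $S$. We lift its points to summands $W\subset\tO_y^n$, and we put
\[
Q=\tO_y^n/W,\qquad I=\text{the image of $M_y$ in }Q,\qquad b=\dim Q/I .
\]
The number $b$ does not depend on the lift. For each value of $b$ that occurs, let $c_y$ be the codimension in $\mathrm{Gr}_y$ of the locus with that value, and put
\[
\kappa_y=c_y+sa_y-nb .
\]

The torsion-free quotients $E''$ of rank $s$ of $E=E(V,\tau,M)$ correspond to the quotient bundles $V''=V/V'$ of rank $s$. Here $E''$ is the image of $E$ in $\pi_*V''$. Through $\tau$, the subbundle $V'$ gives a point of each $\mathrm{Gr}_y$, and hence numbers $b_y$ and $\kappa_y$. Put $\sigma=s\chi(E)-n\chi(E'')$. The quotient violates stability if $\sigma\ge0$, and it violates semistability if $\sigma>0$.

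\begin{lem}\label{global}
In $\cB_M$ and in $\cB_{M,L}$, the sheaves having a quotient with given invariants $s$, $\sigma$ and $(b_y)$ form a locus of codimension at least
\begin{equation}\label{codim}
rs(g_X-1)+\sigma+\sum_y\kappa_y .
\end{equation}
\end{lem}

\begin{proof}
The stack of pairs $V'\subset V$ on the non-singular curve $X$ has dimension $\dim\cV+\chi(V'^*\otimes V'')$. The same holds with $\cV_L$ in place of $\cV$, since tensoring by line bundles permutes the fibres over $J_X$ transitively. By Riemann--Roch,
\[
-\chi(V'^*\otimes V'')=rs(g_X-1)+s\chi(V)-n\chi(V'')=rs(g_X-1)+\sigma+\sum_y(sa_y-nb_y).
\]
For a fixed pair, the space of frames maps equivariantly onto $\prod\mathrm{Gr}_y$, because both $G$ and $G_L$ contain $S$. So prescribing the $b_y$ imposes $\sum c_y$ conditions on the frame.
\end{proof}

\begin{lem}\label{anytype}
If $M_y=\tO_y^n$, then $\kappa_y=0$. Otherwise $\kappa_y\ge\min(r,s)$.
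\end{lem}

\begin{proof}
We omit the subscript $y$. The first assertion is clear, so let $a>0$. Choose $W$ on a component of largest dimension of the locus with given $b$, and put $F=W\cap M$.

This locus is a rank stratum of the linear map $W/\fc W\to\tO^n/M$, whose kernel is $F/\fc W$ and whose cokernel is $Q/I$. The tangent space of $\mathrm{Gr}$ at $W$ is $\Hom_{\tO}(W,Q)/\fc$. That of the rank stratum lies in the image of
\[
\Phi=\{\varphi\in\Hom_{\tO}(W,Q):\varphi(F)\subset I\}\supset\fc\Hom_{\tO}(W,Q).
\]
Hence $c\ge\dim\Hom_{\tO}(W,Q)/\Phi$.

Put $\tilde F=\tO F$, $w=\dim W/\tilde F$ and $f=\dim\tilde F/F$, so that $a=w+f+b$. As $k$ is infinite, $F$ contains a basis of the free $\tO$-module $\tilde F$. This basis identifies $\Hom_{\tO}(\tilde F,Q)$ with $Q^r$. Under this identification $\Hom_{\tO}(W,Q)$ has colength $sw$, and $\Phi\subset I^r$. Therefore $c\ge rb-sw+\dim I^r/\Phi$, that is,
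\[
\kappa\ge sf+\dim I^r/\Phi .
\]

If $f>0$, this gives $\kappa\ge s$. If $b=0$, the definition gives $\kappa\ge sa\ge s$. Suppose that $f=0$ and $b>0$. Then $F$, and hence $\Phi$, is an $\tO$-module. But $I$ is not one, since it generates $Q$ and differs from $Q$. So each of the $r$ projections of $\Phi$ is a proper subspace of $I$, and $\kappa\ge r$.
\end{proof}

\begin{lem}\label{free}
Let $M_y=\cO_y^n$ and put $e_y=s\delta_y-b$. Then $e_y\ge0$, with equality if and only if $I$ is free.
\begin{enumerate}
\item[(1)] If $e_y=0$, then $\kappa_y=rs\delta_y$.
\item[(2)] If $e_y>0$, then $\kappa_y\ge rs+1$.
\item[(3)] If $e_y>0$ and $\delta_y\ge2$, then $\kappa_y\ge rs+2$, unless $r=e_y=1$ and $m_y$ is the conductor.
\end{enumerate}
\end{lem}

\begin{proof}
We again omit the subscript. Since $a=n\delta$, we have $\kappa=c+ne$.

The variety $\mathrm{Gr}$ is covered by affine charts attached to decompositions $k^n=k^r\oplus k^s$. In such a chart $W$ is the graph of a matrix $\phi:\tO^r\to\tO^s$, and $I=\cO^s+\phi(\cO^r)\subset\tO^s=Q$. Thus $e$ is the length of the $\cO$-module generated by the image of
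\[
\bar\phi:k^r\to(\tO/\cO)^s .
\]
If $e=0$, then $I=\cO^s$. Conversely, a free module generating $Q$ has colength $s\delta$.

The map $\phi\mapsto\bar\phi$ is a linear surjection from the chart onto the space of all $k$-linear maps $k^r\to(\tO/\cO)^s$. This proves (1).

Suppose $0<e<r$. Then $\bar\phi$ has rank at most $e$, so $c\ge(r-e)(s\delta-e)$. Hence
\[
\kappa\ge rs+e^2+(r-e)s(\delta-1).
\]
If instead $e\ge r$, then $\kappa\ge ne=rs+r^2+n(e-r)$. These two bounds prove (2), and they prove (3) except when $r=e=1$.

In that case $\kappa=rs+1+c$, and $\bar\phi(1)$ is killed by $m_y$. So $c=0$ only if $m_y$ kills $\tO/\cO$, which means that $m_y$ is the conductor.
\end{proof}

Let $\cB^s_{M,L}\subset\cB^\circ_{M,L}\subset\cB^{ss}_{M,L}$ denote, respectively, the loci of stable sheaves, of semistable sheaves with $\gr E$ of type $M$, and of all semistable sheaves. We use the same superscripts for the other stacks.

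\begin{prop}\label{codimprop}
\begin{enumerate}
\item[(1)] If $\gamma\ge1$, then $\cB_{M,L}$ contains a polystable sheaf. Under the hypotheses of Theorem \ref{T2}, the non-stable locus has codimension at least $2$ in $\cB_{M,L}$ and in $\cB_M$.
\item[(2)] Let $g_Y\ge2$. Then $\cB^s_L\ne\emptyset$. If $(Y,n,d)$ is not exceptional, then $\cB_L-\cB_L^\circ$ has codimension at least $2$, and so has $\cB_L-\cB_L^s$ unless $g_Y=n=2$ and $d$ is even. The same holds for $\cB$.
\end{enumerate}
\end{prop}

\begin{proof}
In a bounded family, only finitely many sets of invariants with $\sigma\ge0$ occur. So it suffices to bound \eqref{codim}. Note that $\sigma=0$ forces $n$ to divide both $rd$ and $sd$.

(1) By Lemmas \ref{anytype} and \ref{free}, the number \eqref{codim} is at least
\[
rs(\gamma-1)+\nu\min(r,s)+\sigma .
\]
This is at least $2$ under the hypotheses of Theorem \ref{T2}. For $\gamma\ge1$ it is positive as soon as $\nu\ge1$ or $h=1$, and then stable sheaves exist with every determinant.

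If $\nu=0$, then $M$ is the sum of $h$ copies of a type of rank $n/h$. Take a sum of $h$ stable sheaves of that type, each with Euler characteristic $\chi/h$. By \S\ref{fixdet}, we can choose the determinant of one summand so that the total determinant is $L$.

(2) If all the $e_y$ vanish, \eqref{codim} equals $rs(g_Y-1)+\sigma$. This is positive, and it equals $1$ only if $g_Y=n=2$ and $\sigma=0$.

If some $e_y>0$, then \eqref{codim} is at least $rs(\gamma-1)+1+\sigma\ge1$. Suppose it equals $1$. Then $\sigma=0$, $X=\PP^1$, and $y$ is the only singular point, so $\delta_y=g_Y\ge2$. By Lemma \ref{free}(3), $r=1$ and $m_y$ is the conductor. Hence $n\mid d$, and we are in the exceptional case.

Finally, a bundle outside $\cB^\circ$ has a quotient with $\sigma>0$, or else one with $\sigma=0$ and some $e_y>0$. For if its quotients by all the terms of a Jordan--H\"older filtration are locally free, then so is $\gr E$.
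\end{proof}

\section{Pic and local factoriality of $U'_L$, $U'$ and $U_{M,L}$}

\subsection{The moduli spaces}\label{spaces}
By Lemma \ref{stratum}, the sheaves of type $M$ form a smooth locally closed subvariety $R_M\subset R^{ss}$. Let $\partial=\overline{R}_M-R_M$. The locus corresponding to $\cB_M^\circ$ is $\overline R_M-q^{-1}q(\partial)$. It is open in $R_M$ and closed in $q^{-1}(U-q(\partial))$. Hence it has a good quotient $U_M$. Its closed subvariety with determinant $L$ has a good quotient $U_{M,L}$.

These quotients are normal. In characteristic $0$ they are locally closed subvarieties of $U$. In general they map finitely and bijectively onto such subvarieties, and isomorphically over the stable locus. For $M=A^n$ they are $U'$ and $U'_L$.

We shall use the following standard facts.
\begin{enumerate}
\item[(a)] The Picard group of an open subset of $U_{M,L}$ injects into that of its inverse image in $\cB^\circ_{M,L}$, because the quotient is good.
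\item[(b)] $\cB^s_{M,L}\to U^s_{M,L}$ is a $\mathbb G_m$-gerbe. So $U^s_{M,L}$ is non-singular, and its Picard group is the weight zero part of $\Pic\cB^s_{M,L}$.
\item[(c)] Line bundles on an open substack of a smooth stack extend to the whole stack. The extension is unique if the complement has codimension at least $2$.
\item[(d)] Taking inverse images under a surjection of irreducible varieties does not increase codimension. So the bounds of Proposition \ref{codimprop} for the non-stable locus also hold in the moduli spaces.
\end{enumerate}
The same facts hold with varying determinant.

The next proof uses theta functions in two consecutive degrees, as Hoffmann \cite{Ho} does for non-singular curves by means of a theorem of Faltings. Theta functions for sheaves on arbitrary projective schemes were constructed in \cite{AK}. We give a direct construction suited to our purpose.

\begin{prop}\label{descent}
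$\Theta$ descends to a line bundle on $U$.
\end{prop}

\begin{proof}
Twisting by $\cO(x_0)$ does not change $\Theta$, so we may take $d\gg0$. Then every stable sheaf $F$ of slope $d/n$ and rank at most $n$ is globally generated and has $H^1(F)=0$. It also satisfies $h^0(F')/\rk F'<\chi/n$ for all non-zero subsheaves $F'$ of smaller rank \cite[Ch.~5]{N}.

Choose distinct non-singular points $x_1,x_2,\dots$. For $l\ge1$ put $u=l\chi/h$ and $v=ln/h$. For $c=(c_i)\in(k^v)^u$ and $E$ semistable of slope $d/n$, consider
\[
\alpha_c:\Hom(k^v,H^0(E))\to\bigoplus_{i=1}^uE|_{x_i},\qquad\varphi\mapsto\big(\varphi(c_i)(x_i)\big)_i .
\]
The two sides have the same dimension and are exact in $E$. So the bijectivity of $\alpha_c$ depends only on $\gr E$.

We claim that, for given $E$, the map $\alpha_c$ is bijective for $l\gg0$ and general $c$. We may assume that $E$ is stable. We count the pairs $(\varphi,c)$ with $\varphi\neq0$ and $\alpha_c(\varphi)=0$.

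Suppose first that the image of $\varphi$ is a proper subspace of dimension $j$, generating a subsheaf of rank $t$. Then $j/t<\chi/n$, so $ut-vj\ge l$. The evaluation of this subspace at $x_i$ has rank $t$ for all but at most $C$ indices $i$, where $C$ depends only on $E$. So these pairs form a set of dimension at most
\[
\chi^2+vj+uv-(u-C)t ,
\]
which is less than $uv$ for $l\gg0$. The pairs with $\varphi$ surjective form a set of dimension at most $uv$, and $\varphi$ can be rescaled. Hence no pair lies over a general $c$, which proves the claim.

Thus $\det\alpha_c$ trivialises $\sum_{i\le u}\rho_{x_i}-v\lambda$ over the inverse image of a neighbourhood of $[E]$ in $U$. Changing one of the points shows that each $\rho_x-\rho$ is also trivial over such a set. The same then holds for $l\Theta$ and $(l+1)\Theta$ with $l\gg0$, and so for $\Theta$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
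By Proposition \ref{picstack}, the weight zero parts of $\Pic\cB_L$ and $\Pic\cB$ are $\Z\Theta$ and $\Pic J\oplus\Z\Theta$. By Proposition \ref{descent}, all these classes descend to $U'_L$ and $U'$ respectively.

Take a line bundle on an open subset of $U'_L$. Its pull-back extends to a line bundle of weight zero on $\cB_L$. By (a), the given bundle is therefore the restriction of a multiple of $\Theta$. Applied to the non-singular locus, this shows that every Weil divisor on $U'_L$ is Cartier. The same argument applies to $U'$, and (1) follows.

It also follows that $\Z\Theta$ maps onto $\Pic U'_L$ and $\Pic U'^s_L$, and that $\Pic J\oplus\Z\Theta$ maps onto $\Pic U'$ and $\Pic U'^s$. By (c) and Proposition \ref{codimprop}(2), these maps are injective in the cases asserted in (2).

Now let $g_Y=n=2$, with $d$ even and $(Y,n,d)$ not exceptional. The bundles $N\oplus(L\otimes N^{-1})$, for line bundles $N$ of degree $d/2$, form a divisor in the threefold $U'_L$. This divisor misses $U'^s_L$. To see that $\Pic U'^s_L$ is finite, it is enough to show that the divisor is not principal. An equation for it would extend to a non-constant regular function on $\cB_L$, by Proposition \ref{codimprop}(2). But for $j\gg0$, any two points of $\cB_L$ are extensions of $L(jx_0)$ by $\cO(-jx_0)$, and both specialise to the split extension. So all regular functions on $\cB_L$ are constant. This completes (2).

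For (3), we may twist so that $d=0$. Let $E\in\cB^\circ$, and suppose that $V=\pi^*E$ is not trivial. Choose a line subbundle $V'\subset V$ of positive degree. Since $m_y$ kills $\tO_y/\cO_y$ and $r=1$, the proof of Lemma \ref{free} gives $e_y\le1$. The corresponding quotient of $E$ has degree $\deg V''+e_y\le e_y-1$. As $E$ is semistable, this quotient has degree $0$ and $e_y=1$, so it is not locally free. But it is an iterated extension of summands of $\gr E$, which is a contradiction.

Hence $V$ is trivial for all $E\in\cB^\circ$, and $V(-1)$ has no cohomology. The inverse of its determinant of cohomology is therefore trivial on $\cB^\circ$. This class has weight zero, and the coefficient of $\lambda$ in it is $-1$. Also $\Pic J=0$, since $J$ is a product of copies of $\mathbb G_m$ and $\mathbb A^1$ as a variety. So the class is $\Theta$, and (3) follows. \qed

\subsection{Proof of Theorem \ref{T2}}\label{proofT2}
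Part (1) follows from Propositions \ref{picstack} and \ref{codimprop}(1), together with (b), (c) and (d).

Let $E=F\oplus F'$ be a polystable point of $\cB_{M,L}$. By the Krull--Schmidt theorem, the completed type of $F$ is $\bigoplus M_i^{m'_i}$ for an admissible vector $m'$. The scalar automorphisms of $F$ act on the fibre of $\xi\in P_M$ with exponent $w_{m'}(\xi)$.

Conversely, every admissible $m'\neq0,m$ arises in this way. Indeed, the modules $\bigoplus M_i^{m'_i}$ and $\bigoplus M_i^{m_i-m'_i}$ have constant rank on the branches, so they are completions of lattices. Both lattices have $\gamma\ge1$. By Proposition \ref{codimprop}(1), which is trivial in rank one, there are polystable sheaves of slope $d/n$ of these two types with arbitrary determinants. By \S\ref{fixdet}, we can arrange that their sum has determinant $L$.

So, in every characteristic, a class that descends to $U_{M,L}$ is killed by all the $w_{m'}$. In characteristic $0$, Kempf's lemma \cite[Th\'eor\`eme 2.3]{DN} says that a linearised line bundle descends to a good quotient if the stabilisers of points with closed orbit act trivially on its fibres. Here those stabilisers are products of general linear groups, one for each isotypic summand of $E$. Their characters are detected by the exponents $w_{m'}$. This proves (2). \qed

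\begin{cor}\label{nodal}
Let $Y$ be nodal, in any characteristic, and keep the hypotheses of Theorem \ref{T2}. Then $\Cl U_{M,L}\cong\Z^{\nu+1}$. If $h=1$, then $U_{M,L}$ is non-singular and $\Pic U_{M,L}\cong\Z^{\nu+1}$. If $h>1$, then $\Pic U_{M,L}=\Z\Theta$, and $U_{M,L}$ is not locally factorial.
\end{cor}

\begin{proof}
Write $M_y=\cO_y^p\oplus m_y^{n-p}$. The completion of $m_y$ is the sum of the local rings of the two branches, and the relations of $P_M$ eliminate the two corresponding generators. So $P_M$ is free on $\lambda$, $\rho$, and one class $\epsilon_y$ for each of the $\nu$ nodes with $0<p<n$. The class $\epsilon_y$ belongs to the summand $\cO_y$. This gives the class group and settles the case $h=1$.

Let $h>1$ and $r=n/h$. In an admissible vector of rank $r$, the multiplicity of $\cO_y$ may be any integer between $\max(0,r-n+p)$ and $\min(r,p)$, independently at each node. For $0<p<n$ there are at least two such values. By \S\ref{proofT2}, no $\epsilon_y$ can occur in a class that descends. Now apply Proposition \ref{descent}.
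\end{proof}

\begin{rem}\label{correction}
Take one node, $n=2$ and $p=1$. Then $U_{M,L}$ and $U_M$ are the varieties $U_{1,L}$ and $U_1$ of \cite{B2}. For $d$ odd and $g_Y\ge2$ we obtain $\Pic U_{1,L}\cong\Z^2$, whereas \cite[Theorem 2]{B2} gives $\Z$. For $d$ even and $g_Y\ge3$ we recover $\Pic U_{1,L}\cong\Z$. However, the class $2\epsilon_y-\rho$ then defines a Weil divisor class which is not Cartier, both on $U_{1,L}$ and on $U_1$. This conflicts with \cite[Theorem 3B(c)]{B2}.

The difference arises in the proof of \cite[Proposition 2.14]{B2}. For $E$ of this type and large degree, the sections whose cokernel has torsion form two divisors in $\PP(H^0(E))$. One is the closure of the set of sections vanishing at a non-singular point. The other is the hyperplane of sections whose germ at the node lies in $m_y\oplus m_y$. Because of the second divisor, the pull-back of line bundles to the space of extensions is not injective.
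\end{rem}

\section{Pic of the compactification $\tilde U_L$}

\subsection{A parameter space}
In this section $L$ is a line bundle, and $\cP_L$ is the stack of frames for $M=A^n$. Let $U_L$ be the reduced closure of $U'^s_L$ in $U$, so that $\tilde U_L$ is its normalisation.

Put $S_y=SL_n(\tO_y/\fc)$. Let $Z_y^0$ be the $S_y$-orbit of the lattice $\cO_y^n$ in the Grassmannian of $k$-subspaces of $(\tO_y/\fc)^n$. Let $Z_y$ be the normalisation of its closure. It is a projective $S_y$-variety, and each point $z\in Z_y$ determines a lattice $M_z$ at $y$.

Put $Z=\prod Z_y$ and $Z^0=\prod Z_y^0$. The construction of \S\ref{framed} gives a flat family of torsion-free sheaves $E(V,\tau,z)$ over $\cP_L\times Z$. Over $\cP_L\times Z^0$ it consists of vector bundles with determinant $L$. Let $\Omega\subset\cP_L\times Z$ be the open substack where the sheaf is semistable. Both $\Omega$ and $\cB^{ss}_L$ are normal and irreducible, and both dominate $U_L$. So both map to $\tilde U_L$.

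\begin{lem}\label{onto}
The morphism $\Omega\to\tilde U_L$ is surjective.
\end{lem}

\begin{proof}
Given a point of $\tilde U_L$, choose a germ $B$ of a non-singular curve through it whose generic point maps to $U'^s_L$. After a finite base change, the map to $U$ comes from a family $\cE$ of semistable sheaves on $Y\times B$.

The double dual $V$ of $\pi^*\cE$ is a vector bundle on the regular surface $X\times B$. The map $\cE\to\pi_*V$ is injective on both fibres, so its cokernel is flat over $B$. This cokernel is killed by $\fc$ generically, hence everywhere. Both fibres of $V$ have determinant $\pi^*L$, so we can choose a frame with $(V,\tau)\in\cP_L(B)$.

Then $\cE$ is defined by a $B$-point of the product of the Grassmannians. Its generic point lies in $G_L\cdot A^n=Z^0$, so it lifts to $Z$. The resulting $B$-point of $\Omega$ lifts the given germ, because $\tilde U_L$ is separated.
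\end{proof}

Fix a singular point $y$. Let $C\subset S_y$ be the group of diagonal matrices, which is connected and commutative. Let $T\subset C$ be its maximal torus, consisting of the matrices that are constant on each branch.

The linear span of $C$ is the algebra of all diagonal matrices. To see this, vary $t\in k^*$ in $\mathrm{diag}(tu,t^{-1}u^{-1},1,\dots,1)$, where $u$ is a unit. Hence the lattice at a $C$-fixed point of $Z_y$ is a direct sum of ideals of $\tO_y$, one in each coordinate. There are only finitely many such points.

\begin{lem}\label{rigid}
Let $\Delta_y$ be a Cartier divisor on $Z_y$ supported outside $Z_y^0$. It is $S_y$-invariant, so $\cO(\Delta_y)$ is naturally linearised. If $T$ acts trivially on the fibre of $\cO(\Delta_y)$ at every $C$-fixed point, then $\Delta_y=0$.
\end{lem}

\begin{proof}
By Borel's fixed point theorem, every connected component of $Z_y^T$ contains a $C$-fixed point. So $T$ acts trivially on the fibre at every $T$-fixed point.

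Let $B\subset S_y$ be the connected solvable group of matrices that are upper triangular modulo the radical of $\tO_y$. By \cite[Theorem 1]{FMSS}, the Chow groups of a variety with an action of a connected solvable linear group are generated by invariant subvarieties. Let $\Gamma\subset Z_y$ be a $B$-invariant irreducible curve.

Suppose that $T$ acts trivially on $\Gamma$. Then so does every elementary matrix in $B$, since it is a commutator of an element of $B$ with an element of $T$. So the lattices of $\Gamma$ are stable under the matrix units $E_{ij}$ and under $uE_{ji}$, for $i<j$ and $u$ in the radical. They are also stable under the span of $T$. Together these generate an algebra containing all diagonal matrices. Thus $\Gamma$ consists of $C$-fixed points, which is impossible.

So $T$ acts non-trivially on $\Gamma$. The normalisation of $\Gamma$ is then $\PP^1$, and the degree of $\cO(\Delta_y)$ on it is proportional to the difference of the weights at its two fixed points. This difference is zero. Hence $\Delta_y$ is numerically trivial.

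The Picard group of the homogeneous space $Z_y^0$ is finitely generated, and therefore so are $\Cl Z_y$ and $\Pic Z_y$. On a normal projective variety, the reduced scheme $\Pic^0$ is an abelian variety, and it contains a multiple of every numerically trivial class \cite[Theorems 9.5.4, 9.6.3]{K}. Here that abelian variety must be zero. So a positive multiple of $\Delta_y$ is the divisor of a rational function. This function is a unit on $Z^0_y$. It is constant, because $S_y$ has no non-constant units.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(1)}
Let $\xi\in\Pic\tilde U_L$. By Propositions \ref{picstack} and \ref{descent}, after subtracting a multiple of $\Theta$ we may assume that $\xi$ is trivial on $\cB_L^{ss}$. A trivialisation descends to $U'^s_L$, and so it gives a rational section of $\xi$. Let $\Delta$ be the Cartier divisor of this section. We show that $\Delta=0$.

The pull-back of $\Delta$ to $\Omega$ does not meet $\cP_L\times Z^0$. It is therefore the sum of the pull-backs of Weil divisors $\Delta_y$ on $Z_y$, each supported outside $Z_y^0$. By Lemma \ref{onto}, it suffices to show that every $\Delta_y$ is zero. Fix $y$. For $z\in Z_y$, we form $E(V,\tau,z)$ using the free lattice at the other singular points.

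\medskip\noindent\emph{Step 1. $\Delta_y$ is Cartier.}
Let $z$ be a $C$-fixed point. The sheaves $E(V,\tau,z)$ are free over $\tO_y$ at $y$ and locally free elsewhere. Their determinant $L_z$ is obtained from $L$ by multiplying the stalk at $y$ by the ideal $\det M_z$ of $\tO_y$.

There is a semistable sheaf $E_1$ with this type and determinant. If $\gamma\ge1$ for this type, it is given by Proposition \ref{codimprop}(1). Otherwise $X=\PP^1$ and $y$ is the only singular point. Then $n\mid\chi$ by hypothesis, and we take $E_1=\pi_*\cO(\chi/n-1)^n$.

Choose an isomorphism $\iota:M_z\to(E_1)_y$ and extend it to the generic fibres. Replacing the stalk of $E_1$ at $y$ by $\iota(\cO_y^n)$ gives a vector bundle on $Y$ with a basis at $y$. Its determinant differs from $L$ only by a unit of $\tO_y$. After composing $\iota$ with an automorphism of $M_z$, we may assume that the determinant is $L$. Choosing bases at the other singular points, we obtain $(V,\tau)\in\cP_L$ with $E(V,\tau,z)=E_1$.

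Now consider the set of $z'\in Z_y$ for which some $E(V,\tau,z')$ is semistable. It is open and $S_y$-invariant, and it contains all the $C$-fixed points. By Borel's theorem its complement is empty. So $\Delta_y$ becomes Cartier under a smooth surjection, and hence it is Cartier.

\medskip\noindent\emph{Step 2. The weights vanish.}
Keep $z$, $E_1$ and $\iota$ as above. Let $\psi$ be the character of $T$ on the fibre of $\cO(\Delta_y)$ at $z$. Let $K$ be the product of one copy of $SL_n(k)$ for each branch at $y$. It acts on the completion of $M_z$ through a basis consisting of multiples of the coordinate vectors. Its diagonal torus is then $T$, acting in the usual way.

Replacing $\iota$ by $\iota g$ in Step 1 defines a morphism $K\to\cP_L$, $g\mapsto(V_g,\tau_g)$. The sheaf $E(V_g,\tau_g,z')$ is obtained from $E_1$ by replacing its completed stalk at $y$ by $\iota g(M_{z'})$. It is unchanged by the action $t(g,z')=(gt^{-1},tz')$ of $T$, and it equals $E_1$ when $z'=z$.

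Let $\Omega'\subset K\times Z_y$ be the open set where this sheaf is semistable, and let $\phi:\Omega'\to\Omega\to\tilde U_L$ be the resulting morphism. The map $\tilde U_L\to U_L$ is finite, and $T$ and $K$ are connected. So $\phi$ is $T$-invariant, and it is constant on $K\times\{z\}\subset\Omega'$.

On $\Omega'$ we have $\phi^*\Delta=K\times\Delta_y$. It follows that $\cO(K\times\Delta_y)$ is $T$-equivariantly trivial along $K\times\{z\}$. This gives a unit on $K$ which transforms by $\psi^{\pm1}$ under $T$. All units on $K$ are constant, so $\psi$ is trivial.

\medskip
Lemma \ref{rigid} now gives $\Delta_y=0$. Thus $\Theta$ generates $\Pic\tilde U_L$. This group is infinite, since $\tilde U_L$ is projective of positive dimension. \qed

\begin{exa}\label{triple}
Let $n=2$ and $g_X\ge1$. Let $Y$ be obtained by identifying three points of $X$ so that the branches have independent tangents. Then $D=x_1+x_2+x_3$ and $\dim U_L=3g_X+3$. The points of $Z^0$ are the images of the maps $(g_1,g_2,g_3):k^2\to(k^2)^3$ with $\det g_1=\det g_2=\det g_3\ne0$. The determinant is a smooth function at a matrix of rank one. So the closure of $Z^0$ contains every plane for which all three $g_i$ have rank one.

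Take a bundle $V'$ on $X$ with determinant $\pi^*L(-D)$, and non-zero linear forms $\alpha_i$ on $V'|_{x_i}$. Put $E=\ker(\sum\alpha_i:\pi_*V'\to k)$. Define $V\supset V'$ by $V(-D)=\bigcap\ker\alpha_i$. Then $\det V=\pi^*L$, and $E/V(-D)\subset V|_D$ is a plane of the kind just described.

The sheaves $E$ have a type with $\nu=1$. By the proof of Proposition \ref{codimprop}(1), the general one is stable. They depend on $3(g_X-1)+5=\dim U_L-1$ parameters. So $\tilde U_L$ contains a prime divisor that misses $U'^s_L$. By Theorems \ref{T1} and \ref{T3}(1), a Cartier multiple of this divisor would be principal, which is impossible on a projective variety. Hence $\tilde U_L$ is not even $\mathbb Q$-factorial.
\end{exa}

\begin{lem}\label{lagr}
Let $B$ be a Gorenstein quotient of $k[[x,x']]$ of finite length $l$. A submodule $W\subset B^2$ that is isotropic for the determinant form has length at most $l$. Those of length $l$ that project onto the second factor form a family of dimension $l$. The others of length $l$ form a family of dimension at most $l-1$.
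\end{lem}

\begin{proof}
Let $I_1=W\cap(B\oplus0)$, and let $I_2$ be the second projection of $W$, of length $j$. Isotropy gives $I_1\subset\mathrm{Ann}\,I_2$. So $W$ has length at most $l$, with equality if and only if $I_1=\mathrm{Ann}\,I_2$.

In that case $B'=B/I_1$ has length $j$, and $I_2$ is its dualising module $\omega$. The module $W$ is determined by a homomorphism $\varphi:\omega\to B'$ with $\varphi(u)u'=\varphi(u')u$. Since $B'=\End\omega$, these homomorphisms form the space $\Hom_{B'}(S^2\omega,\omega)$. Its dimension is the length of $S^2\omega$.

This length is $j$. Indeed, by the Hilbert--Burch theorem, $\omega$ is the cokernel of a map $F_1\to F_0$ of free modules on the plane with $\rk F_1=\rk F_0+1$. Whenever the maximal minors of such a map vanish in codimension $2$, the complex
\[
0\to\wedge^2F_1\to F_1\otimes F_0\to S^2F_0
\]
resolves the symmetric square of its cokernel \cite[Theorem A2.10]{E}. So $S^2\omega$ is flat along a deformation of $\operatorname{Spec}B'$ to $j$ distinct points of the plane, where its length is $j$.

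Finally, if $j<l$, the ideal $I_2$ depends on at most $l-j-1$ parameters. This is the dimension of the punctual Hilbert scheme of length $l-j$ of the plane, in every characteristic \cite{P}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(2)}
An exceptional curve has embedding dimension $g_Y+1\ge3$, so $(Y,2,d)$ is not exceptional. Let $\overline{\cB}$ be the closure of $\cB_L^{ss}$ in the stack of semistable sheaves. We claim that its non-locally free locus has codimension at least $2$.

Granting the claim, Proposition \ref{codimprop}(2) and (d) show that $\tilde U_L-U'_L$ has codimension at least $2$. Hence $\Cl\tilde U_L=\Cl U'_L=\Z\Theta$. As $\Theta$ is Cartier, the theorem follows.

To prove the claim, twist so that $d=-l\ll0$. Since $Y$ is Gorenstein, $\mathrm{Ext}^1(E,\cO_Y)=0$ for all $E\in\overline\cB$. The embeddings $E\subset\cO_Y^2$ thus form an open subset of a vector bundle over $\overline\cB$, meeting every fibre. This open set is a subvariety $\mathcal Q$ of a Quot scheme, and its dimension is
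\[
3(g_Y-1)-1+2(l+2-2g_Y)=2l-g_Y .
\]

If $E\in\mathcal Q$ is locally free, the determinant of the embedding defines a divisor $\zeta\in|L^{-1}|$. It satisfies two conditions: $I_\zeta\cO_Y^2\subset E$, and the image of $\wedge^2E$ lies in $I_\zeta$. Both conditions are closed and $|L^{-1}|$ is complete, so such a $\zeta$ exists for every $E\in\mathcal Q$. Then $W=E/I_\zeta\cO_Y^2$ is an isotropic submodule of $\cO_\zeta^2$ of length $l$. By Lemma \ref{lagr}, it has the maximal length at each point of $\zeta$.

Where $W$ projects onto the second factor, it is a graph, and $E$ is locally free. Suppose that $E$ is not locally free. Then $\zeta$ passes through a singular point, so it depends on at most $l-g_Y-1$ parameters. By Lemma \ref{lagr}, $W$ depends on at most $l-1$ further parameters. The total is $\dim\mathcal Q-2$, which proves the claim. \qed

\section{The dualising sheaf of $U'_L$}

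The following extends the formula of \cite{DN} and \cite[Theorem 4(a)]{B2}.

\begin{thm}\label{T4}
Let $Y$ and $n$ be as in Theorem \ref{T1}. If $g_Y=n=2$, assume that $d$ is odd. Then the dualising sheaf of $U'_L$ is the line bundle $-2h\Theta$.
\end{thm}

\begin{proof}
The dualising sheaf is reflexive of rank one. By Theorem \ref{T1}, it is invertible and is determined by its restriction to $U'^s_L$.

At a stable bundle $E$, the tangent space is the kernel of the surjective trace map $H^1(\mathcal End\,E)\to H^1(\cO_Y)$, and $H^0(\mathcal End\,E)=k$. So the canonical bundle is the determinant of cohomology of $\mathcal End\,E$. Put $V=\pi^*E$. The sheaf $\pi_*\mathcal End\,V/\mathcal End\,E$ is filtered by copies of the spaces $\End(E|_y)$, whose determinants are trivial. We may therefore replace $E$ by $V$.

The resulting line bundle on $\cV_L$ has the form $p\lambda_X+p'\rho$. To find $p$, restrict it to a line of elementary transformations $\ker(V_0\to k_x)$, where $x\ne x_0$. On this line $\deg\rho=0$ and $\deg\lambda_X=-1$. The universal bundle on $X\times\PP^1$ has $c_1^2=0$, so $\mathrm{ch}_2(\mathcal End\,V)=2n\,\mathrm{ch}_2(V)$. Riemann--Roch then gives $p=2n$.

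The only class of weight zero in $\Pic\cB_L$ in which $\lambda$ has coefficient $2n$ is $-2h\Theta$.
\end{proof}

\end{document}
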